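# A Short Proof of the Equivariant Normal Form and Singular Symplectic Reduction Theorems in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the Singular Reduction Theorem of Diez, and of the normal form theorems that supply its hypothesis. The normal form of an equivariant map is obtained from a generalized inverse and a single application of an inverse function theorem. The symplectic strata are obtained by integrating the momentum map along rays and by averaging over the stabilizer. Symplectic topologies, the theory of dual pairs and general stratification theorems are not needed. The closedness assumption on the orbits drops out of the reduction theorem, and the frontier condition no longer requires a strong normal form.

## 1 Introduction

The constraints of a gauge theory can often be written as $J(m)=\mu$, where $J$ is the momentum map of the symmetry group $G$. The physical phase space is then $J^{-1}(\mu)/G_\mu$, and configurations with symmetry give rise to its singularities. In finite dimensions, this quotient is a symplectic manifold for free proper actions [Mey73; MW74]. Without freeness, it is stratified by symplectic manifolds [SL91]. The proof uses the normal form of Marle [Mar85] and of Guillemin and Sternberg [GS84]. It therefore rests on the Darboux theorem, which is false for weakly symplectic forms [Mar72].

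Diez [Die19] avoided this obstacle by normalizing the momentum map alone. He constructed a normal form for equivariant maps (Theorem 3.1.6 there), refined it for momentum maps (Theorem 4.2.25), and deduced the Singular Reduction Theorem (Theorem 4.3.5). The last two steps draw on the theory of dual pairs, a family of symplectic topologies, a Bifurcation Lemma and a stratification theorem from [DR18]. The later accounts with Rudolph [DR22; DR24] keep this architecture.

*In this paper, we prove all three theorems without that machinery.* The only substantial results we quote are the inverse function theorems of Appendix A.1. The contents are as follows.

**Section 2. Normal Forms of Maps.** A generalized inverse determines all the splittings at once. Its defining equation is affine, so averaging makes it equivariant. The coordinate change on the target is a shear with an explicit inverse. This removes one of the two applications of the inverse function theorem in [Die19], and with it a second family of tame inverses.

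**Section 3. Singular Symplectic Reduction.** The normal form of a momentum map is derived directly from the momentum map identity. The reduction theorem, Theorem 3.2.4, then follows from the integral formula (3.2.2) and the averaging identity (3.2.4). Section 3.3 is a supplement, in which the same formula takes over the role of the Darboux theorem.

Appendix A collects background material. Appendix B concerns two assumptions that the proofs in [Die19] use but the statements omit: completeness of the model spaces, and invariance of the splittings in the tame normal form theorem. We impose both, and show that the statements are false without them.

The overall plan of restricting to a slice, normalizing there and passing to fixed points is that of [Die19]. The coordinate change on the domain is Kuranishi's map [Kur65], which was applied to momentum maps in [AMM81]. In finite dimensions, it is classical that the fixed vectors of a compact group form a symplectic subspace. The rescaling in Section 3.3 is the blow-up method of bifurcation theory [BMS83].

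**Conventions.** Manifolds are modeled on Mackey complete locally convex spaces, for example Fréchet spaces, with the calculus of [Nee06]. Completeness serves only to form averages over compact Lie groups. A submanifold is locally a closed subspace, and a submersion is locally a linear projection. We write $\xi.m$ for the infinitesimal action and $V^H$ for the fixed vectors of a representation.

An action is proper if $(g,m)\mapsto(g\cdot m,m)$ is closed with compact fibers. For Fréchet manifolds, this agrees with the definition by compact preimages in [Die19]. We use only that stabilizers are compact and that orbit spaces are Hausdorff.

## 2 Normal Forms of Maps

### 2.1 Normal form of a non-linear map

Let a compact Lie group $H$ act smoothly and linearly on $X$ and $Y$. Let $F\colon U\to Y$ be a smooth equivariant map on an invariant open neighborhood of $0$ in $X$, with $F(0)=0$. Put $L=\mathrm T_0F$.

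**Definition 2.1.1** The map $F$ is *in normal form* if there are invariant topological decompositions $X=\mathrm{Ker}\oplus\mathrm{Coim}$ and $Y=\mathrm{Coker}\oplus\mathrm{Im}$ such that
$$F(x)=\hat F(x_2)+F_{\rm sing}(x),\qquad x=x_1+x_2\in\mathrm{Ker}\oplus\mathrm{Coim}.$$
Here $\hat F\colon\mathrm{Coim}\to\mathrm{Im}$ is a topological isomorphism, and $F_{\rm sing}\colon U\to\mathrm{Coker}$ vanishes on $U\cap\mathrm{Coim}$ and satisfies $\mathrm T_0F_{\rm sing}=0$. We say that $F$ *can be brought into normal form* if $\phi\circ F\circ\psi^{-1}$ is in normal form near $0$, for some equivariant local diffeomorphisms $\psi$ and $\phi$ fixing $0$. ◊

**Lemma 2.1.2** *Let $B\colon Y\to X$ be continuous, linear and equivariant, with $LBL=L$ and $BLB=B$. If*
$$\psi=\mathrm{id}+B\circ(F-L)$$
*is a local diffeomorphism at $0$, then $F$ can be brought into normal form.* ◊

*Proof.* The operators $BL$ and $P=LB$ are equivariant projections. They give the decompositions, with
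$$\mathrm{Ker}=\ker L,\quad \mathrm{Coim}=\operatorname{im}B,\quad \mathrm{Coker}=\ker B,\quad \mathrm{Im}=\operatorname{im}L .$$
The restriction $L\colon\mathrm{Coim}\to\mathrm{Im}$ has the inverse $B$.

The map $\psi$ is equivariant and satisfies $\mathrm T_0\psi=\mathrm{id}$ and $L\circ\psi=P\circ F$. Hence, on an invariant open neighborhood $U'$ of $0$,
$$F\circ\psi^{-1}=L+R,\qquad R=(1-P)\circ F\circ\psi^{-1}.$$
We have $R(0)=0$, $\mathrm T_0R=0$ and $B\circ R=0$. By the last identity, $\phi(y)=y-R(By)$ is an equivariant diffeomorphism of $B^{-1}(U')$, with inverse $y\mapsto y+R(By)$. Near $0$,
$$\phi\circ F\circ\psi^{-1}(x)=Lx+\bigl(R(x)-R(BLx)\bigr).$$
This is a normal form, because $BL$ is the identity on $\mathrm{Coim}$. □

**Theorem 2.1.3** *The map $F$ can be brought into normal form in each of the following cases.*

*(a) One of $X$ and $Y$ is a Banach space, and $L$ is relatively open with closed complemented kernel and image.*

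*(b) The spaces $X,Y$ are tame Fréchet and $F$ is tame smooth. There are invariant tame decompositions $X=\ker L\oplus\mathrm{Coim}$ and $Y=\mathrm{Coker}\oplus\operatorname{im}L$, with projection $P$ onto $\operatorname{im}L$, such that the maps $\tilde L_x=P\circ\mathrm T_xF|_{\mathrm{Coim}}$ have a tame smooth family of inverses for $x$ near $0$.* ◊

*Proof.* (a) Projecting onto $\operatorname{im}L$ and inverting $L$ on a complement of its kernel gives an operator $B_0$ with $LB_0L=L$. The average $B_1=\int_H hB_0h^{-1}\,\mathrm dh$ is continuous, since $H$ acts equicontinuously, and it satisfies the same equation. Then $B=B_1LB_1$ satisfies both identities of Lemma 2.1.2.

We have $\psi(x)=x_1+BF(x)$. The partial derivative of $BF$ along the Banach space $\mathrm{Coim}\simeq\mathrm{Im}$ is the identity at $0$. By Theorem A.1.1, $\psi$ is a local diffeomorphism.

(b) Take $B=\tilde L_0^{-1}P$. Again $\psi(x)=x_1+BF(x)$, and
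$$(\mathrm T_x\psi)^{-1}w=w_1+\tilde L_x^{-1}\bigl(Lw-P\,\mathrm T_xF(w_1)\bigr)$$
is tame smooth in $(x,w)$. Thus Theorem A.1.2 applies. □

### 2.2 Normal form of an equivariant map

Let $f\colon M\to N$ be a smooth $G$-equivariant map. Let $m\in M$, $\mu=f(m)$ and $H=G_m$. Slices are recalled in Appendix A.2.

**Definition 2.2.1** An *equivariant normal form* of $f$ at $m$ consists of a slice $\iota\colon X\supseteq U\to M$ at $m$ for the $G_\mu$-action, an $H$-equivariant chart $\rho$ of $N$ centered at $\mu$ with values in a representation $Y$, and a map $F\colon U\to Y$ in normal form, such that
$$f\bigl(g\cdot\iota(x)\bigr)=g\cdot\rho^{-1}\bigl(F(x)\bigr)\qquad\text{for all } g\in G_\mu,\ x\in U. \tag{2.2.1}$$
◊

Equation (2.2.1) is the commutative diagram of [Die19, Definition 3.1.3], evaluated at $[g,x]\in G_\mu\times_HU$.

**Theorem 2.2.2 (Equivariant normal form)** *Assume that $G_\mu$ is a Lie subgroup acting properly on $M$, with a slice $\iota$ at $m$. Assume that a chart $\rho$ centered at $\mu$ linearizes the $H$-action. If $\rho\circ f\circ\iota$ can be brought into normal form, in particular if it satisfies (a) or (b) above, then $f$ has an equivariant normal form at $m$.* ◊

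*Proof.* Replace $\iota$ by $\iota\circ\psi^{-1}$ and $\rho$ by $\phi\circ\rho$, on smaller invariant neighborhoods. The first map is again a slice. Now (2.2.1) holds for $g=e$, and hence for all $g$ by equivariance. □

This is [Die19, Theorem 3.1.6]. Case (a) covers its variants with finite-dimensional domain or target. Case (b) is the tame variant, Theorem 3.1.11 there. We have read its regularity hypothesis as its proof does: in slice coordinates, with $\mathrm{Coim}$ tangent to the slice, and with invariant splittings (see Appendix B.2).

## 3 Singular Symplectic Reduction

### 3.1 Normal form of a momentum map

Let $\omega$ be a closed, weakly non-degenerate $2$-form on $M$, preserved by $G$. Let $G^*$ be an abelian Lie group whose Lie algebra $\mathfrak g^*$ is paired with $\mathfrak g$ by a continuous non-degenerate form $\kappa$. Let $G$ act on $G^*$ so that each $g$ has derivative $\mathrm{Ad}^*_g$ in the left trivialization. An *equivariant momentum map* is a smooth equivariant map $J\colon M\to G^*$ whose logarithmic derivative satisfies
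$$\kappa\bigl(\delta_mJ(v),\xi\bigr)=\omega_m(v,\xi.m). \tag{3.1.1}$$
The classical case is $G^*=\mathfrak g^*$, where $\delta J=\mathrm TJ$. As in [Die19], the Lie algebra of a Lie subgroup $G_\mu$ is understood to be $\{\xi:\xi.\mu=0\}$. This is automatic if $G$ has an exponential map.

Given an equivariant normal form of $J$ at $m$ with $Y=\mathfrak g^*$, we write
$$E=\mathrm{Ker},\qquad j=F_{\rm sing}|_{U\cap E},\qquad\bar\omega=(\iota^*\omega)|_{U\cap E}.$$
We define $q\colon E\to\mathfrak h^*$ by $\langle q(x),\xi\rangle=\tfrac12\bar\omega_0(x,\xi.x)$.

**Definition 3.1.1** The normal form is a *Marle–Guillemin–Sternberg (MGS) normal form* if $\kappa$ identifies $\mathrm{Coker}$ with $\mathfrak h^*$, the form $\bar\omega_0$ is non-degenerate on $E$, and
$$\langle\mathrm T_xj(w),\xi\rangle=\bar\omega_x(w,\xi.x)\qquad\text{for } x\in U\cap E,\ w\in E,\ \xi\in\mathfrak h. \tag{3.1.2}$$
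It is *strong* if, in addition, $\bar\omega$ is constant and $j=q$ on $U\cap E$. ◊

Below, the superscripts $\omega$ and $\perp$ denote orthogonals with respect to $\omega_m$ and $\kappa$.

**Theorem 3.1.2 (MGS normal form)** *Assume that $J$ has an equivariant normal form at $m$, and that*
$$(\mathfrak g.m)^{\omega\omega}=\mathfrak g.m,\qquad(\operatorname{im}\delta_mJ)^{\perp\perp}=\operatorname{im}\delta_mJ .$$
*Then $J$ has an MGS normal form at $m$.* ◊

These two identities express the closedness assumptions of [Die19, Theorem 4.2.25]. The condition imposed there on the derivative of the chart is not needed.

*Proof.* Identify $X$ with its image under $\mathrm T_0\iota$, and $Y$ with $\mathfrak g^*$ by means of $\delta_0(\rho^{-1})$. Both identifications are equivariant. We have $\mathrm T_mM=\mathfrak g_\mu.m\oplus X$, and $J$ is constant on $G_\mu\cdot m$. Together with (3.1.1), this gives
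$$\mathrm{Im}=\operatorname{im}\delta_mJ,\qquad(\mathfrak g.m)^\omega=\ker\delta_mJ=\mathfrak g_\mu.m\oplus E .$$
Moreover, equivariance of $J$ shows that
$$\xi.m\in\ker\delta_mJ\ \Longrightarrow\ \xi\in\mathfrak g_\mu. \tag{3.1.3}$$

Let $v\in E$ be $\omega$-orthogonal to $E$. It is also orthogonal to $\mathfrak g_\mu.m$, so $v\in(\mathfrak g.m)^{\omega\omega}=\mathfrak g.m$. By (3.1.3), $v\in\mathfrak g_\mu.m\cap X=0$. Thus $\bar\omega_0$ is non-degenerate.

By (3.1.1), $\mathrm{Im}^\perp=\{\xi:\xi.m=0\}$. This space equals $\mathfrak h$, by (3.1.3) and (A.2.1). Hence $\mathrm{Im}=\mathfrak h^\perp$ is the kernel of the restriction map $r\colon\mathfrak g^*\to\mathfrak h^*$. This map is onto, since $\kappa$ is non-degenerate and $\mathfrak h$ is finite-dimensional. So $r$ identifies $\mathrm{Coker}$ with $\mathfrak h^*$.

Restrict $r\circ\delta(\rho^{-1})$ to a small invariant ball in $\mathrm{Coker}=\mathfrak h^*$. The result is an equivariant $\mathfrak h^*$-valued $1$-form $\alpha$ with $\alpha_0=\mathrm{id}$. It is closed because $G^*$ is abelian. Its primitive $\lambda$ with $\lambda(0)=0$ is therefore an equivariant local diffeomorphism of $\mathfrak h^*$. Replace $\rho$ by $(\lambda\times\mathrm{id}_{\rm Im})\circ\rho$. This replaces $F_{\rm sing}$ by $\lambda\circ F_{\rm sing}$, so it preserves the normal form, and it achieves $\alpha\equiv\mathrm{id}$. Since $J\circ\iota=\rho^{-1}\circ j$ on $U\cap E$, pulling (3.1.1) back along $\iota$ now gives (3.1.2). □

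### 3.2 Singular symplectic reduction

Assume that the action is proper. Fix $\mu\in G^*$ such that $G_\mu$ is a Lie subgroup and $J$ has an MGS normal form at every point of $M_\mu=J^{-1}(\mu)$. Let $\pi\colon M_\mu\to\check M_\mu=M_\mu/G_\mu$ be the quotient map. It is continuous and open, and so is its restriction to any invariant subset, viewed as a map onto its image.

Orbit types are conjugacy classes in $G_\mu$. We write $M_{(H),\mu}$ for the set of points of $M_\mu$ of type $(H)$, and $\check M_{(H),\mu}$ for its image under $\pi$.

Consider an MGS normal form at $m\in M_\mu$, and let $H=G_m$. Since $\hat F$ is injective,
$$\iota(x)\in M_\mu\iff x\in E\ \text{ and }\ j(x)=0. \tag{3.2.1}$$
Let $x\in E$ be such that the segment from $0$ to $x$ lies in $U$. Integrating (3.1.2) along this segment yields
$$\langle j(x),\xi\rangle=\int_0^1 s\,\bar\omega_{sx}(x,\xi.x)\,\mathrm ds. \tag{3.2.2}$$

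**Proposition 3.2.1** *Each $M_{(H),\mu}$ is a submanifold of $M$. There is a unique manifold structure on $\check M_{(H),\mu}$ for which $\pi\colon M_{(H),\mu}\to\check M_{(H),\mu}$ is a smooth submersion. Its topology is the one induced from $\check M_\mu$.* ◊

*Proof.* Let $m\in M_{(H),\mu}$, and choose the representative $H=G_m$. Shrink $U$ so that it is convex, and put $Q=U\cap E^H$.

The stabilizer of $\iota(x)$ in $G_\mu$ is $H_x$. By Lemma A.2.2, it is conjugate to $H$ exactly when $x$ is fixed by $H$. For $x\in Q$, the integrand in (3.2.2) vanishes, so $j(x)=0$. In view of (3.2.1), we conclude that $\iota(x)\in M_{(H),\mu}$ if and only if $x\in Q$. Hence the slice coordinates (S2) restrict to a submanifold chart
$$\Theta\colon W\times Q\to M_{(H),\mu},\qquad\Theta(w,x)=\chi(w)\cdot\iota(x).$$

By (S1), $\pi\circ\iota$ is injective on $Q$. Moreover, $\pi\circ\Theta=\pi\circ\iota\circ\mathrm{pr}_2$. Thus $\pi\circ\iota$ maps $Q$ homeomorphically onto an open subset of $\check M_{(H),\mu}$.

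Consider a second such chart, with $g\cdot\iota(x)=\iota'(x')$ for some $g\in G_\mu$. Near $x$, the transition map is $y\mapsto\mathrm{pr}_2\circ\Theta'^{-1}(g\cdot\iota(y))$, which is smooth. So we obtain an atlas in which $\pi$ is the projection $\mathrm{pr}_2$. The structure is unique because a surjective submersion has smooth local sections. □

**Proposition 3.2.2** *There is a unique $2$-form $\check\omega$ on $\check M_{(H),\mu}$ whose pull-back under $\pi$ is the restriction of $\omega$ to $M_{(H),\mu}$. This form is symplectic.* ◊

*Proof.* Since $J$ is constant on $M_{(H),\mu}$, equation (3.1.1) shows that the $G_\mu$-orbit directions lie in the kernel of the restricted form. As $\omega$ is invariant, it follows that
$$\Theta^*\omega=\mathrm{pr}_2^*\bigl(\bar\omega|_Q\bigr). \tag{3.2.3}$$
Define $\check\omega$ in the chart $Q$ to be the closed form $\bar\omega|_Q$. By (3.2.3) and invariance, $\pi^*\check\omega=\omega$ holds on the whole preimage of the chart domain. Pull-back by a surjective submersion is injective. Hence these local forms agree on overlaps, and $\check\omega$ is unique.

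Every point is the center of a chart, so it remains to show that $\bar\omega_0$ is non-degenerate on $E^H$. Let $v\in E^H$ and $w\in E$. Invariance gives $\bar\omega_0(v,w)=\bar\omega_0(v,h\cdot w)$ for all $h\in H$, and therefore
$$\bar\omega_0(v,w)=\bar\omega_0\Bigl(v,\int_Hh\cdot w\,\mathrm dh\Bigr). \tag{3.2.4}$$
The integral lies in $E^H$. Thus, if $v$ is orthogonal to $E^H$, it is orthogonal to $E$, and so $v=0$. □

An MGS normal form at $m$ has the *approximation property* if every orbit type $(K)\le(G_m)$ of $M_\mu$ is represented by the stabilizer of some $x\in U\cap E$ with $j(x)=0$.

**Proposition 3.2.3** *If the normal forms can be chosen strong and with the approximation property, then the orbit type decompositions of $M_\mu$ and $\check M_\mu$ are stratifications.* ◊

*Proof.* We claim that, for every $m\in M_\mu$ and every orbit type $(K)$ of $M_\mu$,
$$m\in\overline{M_{(K),\mu}}\iff(K)\le(G_m). \tag{3.2.5}$$
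The forward implication holds because every point of a slice neighborhood of $m$ has a stabilizer conjugate to a subgroup of $G_m$. For the converse, take $x$ as in the approximation property. For small $t>0$, the point $tx$ has the same stabilizer as $x$, and $j(tx)=t^2q(x)=0$. So the points $\iota(tx)$ lie in $M_{(K),\mu}$, and they converge to $m$.

Now let $(H)\neq(K)$, and suppose that $M_{(H),\mu}$ meets the closure of $M_{(K),\mu}$. By (3.2.5), it is contained in that closure. By (3.2.5) and Lemma A.2.2, $M_{(K),\mu}$ does not meet the closure of $M_{(H),\mu}$. The pieces are locally closed, being submanifolds.

Finally, $\pi$ is a continuous open surjection, so taking preimages under $\pi$ commutes with closure. All of these properties therefore pass to $\check M_\mu$. □

Together, the three propositions give the main result.

**Theorem 3.2.4 (Singular Reduction Theorem)** *Let $(M,\omega)$ be a symplectic $G$-manifold with proper action and equivariant momentum map $J\colon M\to G^*$. Let $\mu\in G^*$. Suppose that $G_\mu$ is a Lie subgroup and that $J$ has an MGS normal form at every point of $M_\mu$. Then:*

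*(i) Each $M_{(H),\mu}$ is a submanifold of $M$, and $\check M_{(H),\mu}$ has a unique manifold structure making the projection a smooth submersion.*

*(ii) If the normal forms can be chosen strong and with the approximation property, then the orbit type decompositions of $M_\mu$ and $\check M_\mu$ are stratifications.*

*(iii) Each $\check M_{(H),\mu}$ carries a unique symplectic form whose pull-back to $M_{(H),\mu}$ is the restriction of $\omega$.* ◊

This is [Die19, Theorem 4.3.5], without the assumption that the spaces $\mathfrak g.m$ are symplectically closed.

### 3.3 Stratification without strong normal forms

In [Die19, Proposition 4.2.19], a normal form is made strong by means of the Darboux theorem, which is available when $E$ is finite-dimensional. Formula (3.2.2) allows us to omit this step in any dimension.

**Proposition 3.3.1** *Consider any MGS normal form, and let $v\in E$ satisfy $q(v)=0$. Then there is a smooth curve $y(t)$ in $E$ with $y(0)=v$, such that $j(ty(t))=0$ and $H_{y(t)}=H_v$ for small $t$.* ◊

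*Proof.* Put $K=H_v$, and define
$$\langle\Phi(t,y),\xi\rangle=\int_0^1s\,\bar\omega_{sty}(y,\xi.y)\,\mathrm ds .$$
Then $j(ty)=t^2\Phi(t,y)$ and $\Phi(0,\cdot)=q$. For $y\in E^K$, the functional $\Phi(t,y)$ is $K$-invariant and vanishes on $\mathfrak k$. It thus lies in $C=(\mathfrak k^\circ)^K$, where $\mathfrak k^\circ\subseteq\mathfrak h^*$ is the annihilator of $\mathfrak k$.

We have $\langle\mathrm T_vq(w),\xi\rangle=\bar\omega_0(w,\xi.v)$. By non-degeneracy, the image of $\mathrm T_vq$ has annihilator $\mathfrak k$, so it equals $\mathfrak k^\circ$. Averaging over $K$ gives $\mathrm T_vq(E^K)=C$. Choose a finite-dimensional subspace $\Lambda\subseteq E^K$ that $\mathrm T_vq$ maps isomorphically onto $C$. The finite-dimensional implicit function theorem yields a smooth curve $y(t)\in v+\Lambda$ with $y(0)=v$ and $\Phi(t,y(t))=0$.

The group $K$ fixes $y(t)$. Suppose that $t_n\to0$ and that some $h_n\in H\setminus K$ fixes $y_n=y(t_n)$. Every accumulation point of $(h_n)$ fixes $v$. After passing to a subsequence and multiplying on the right by elements of $K$, we may therefore assume that $h_n=\exp\xi_n$, where $\xi_n\to0$ in a complement of $\mathfrak k$ and $\xi_n/|\xi_n|\to\xi$. Then
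$$0=\frac{h_n\cdot y_n-y_n}{|\xi_n|}=\int_0^1\exp(s\xi_n)\cdot\Bigl(\frac{\xi_n}{|\xi_n|}.y_n\Bigr)\,\mathrm ds\longrightarrow\xi.v .$$
This contradicts $\xi\notin\mathfrak k$. □

**Corollary 3.3.2** *The conclusion of Theorem 3.2.4 (ii) holds for arbitrary MGS normal forms, provided that, at each $m\in M_\mu$, every orbit type $(K)\le(G_m)$ of $M_\mu$ is represented by the stabilizer of a zero of $q$.* ◊

*Proof.* In the proof of (3.2.5), replace the ray $tx$ by the curve $ty(t)$. □

## A Calculus on Infinite-Dimensional Manifolds

### A.1 Inverse function theorems

**Theorem A.1.1** ([Glö06, Theorem 2.3]) *Let $V$ be a locally convex space and $Z$ a Banach space. Let $u$ be a smooth map from an open neighborhood of $0$ in $V\times Z$ to $Z$. If the partial derivative of $u$ along $Z$ is invertible at $0$, then $(p,z)\mapsto(p,u(p,z))$ is a local diffeomorphism at $0$.* ◊

**Theorem A.1.2** (Nash–Moser, [Ham82, Theorem III.1.1.1]) *Consider a tame smooth map from an open subset of a tame Fréchet space to a tame Fréchet space. If its derivative is invertible at every point and the inverses form a tame smooth family, then it is a local diffeomorphism.* ◊

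### A.2 Slices and stratifications

**Definition A.2.1** Let $G$ act properly on $M$, and let $H=G_m$. A *slice* at $m$ is an $H$-equivariant embedding $\iota\colon U\to M$ with $\iota(0)=m$, where $U$ is an invariant open neighborhood of $0$ in a representation $X$ of $H$, such that:

(S1) If $g\cdot\iota(U)$ meets $\iota(U)$, then $g\in H$.

(S2) The group $H$ is a Lie subgroup and $G\to G/H$ is a principal bundle. It has a local section $\chi\colon W\to G$ with $\chi([e])=e$, for which $(w,x)\mapsto\chi(w)\cdot\iota(x)$ is a diffeomorphism from $W\times U$ onto an open neighborhood of $m$. ◊

Every slice in the sense of [Die19, Definition A.2.2] has these properties. Its remaining axiom, (SL4), follows from them by Lemma A.2.2. Differentiating (S2) gives
$$\mathrm T_mM=\mathfrak g.m\oplus\mathrm T_0\iota(X),\qquad\{\xi\in\mathfrak g:\xi.m=0\}=\mathfrak h. \tag{A.2.1}$$
In the text, this is applied to the group $G_\mu$. Since $H$ is compact, the invariant convex open neighborhoods of $0$ form a neighborhood basis in $X$. Restricting a slice to an invariant open neighborhood of $0$ gives another slice.

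We write $(K)\le(H)$ if $K$ is conjugate to a subgroup of $H$.

**Lemma A.2.2** *A closed subgroup $K$ of a compact Lie subgroup $H\subseteq G$ that is conjugate to $H$ equals $H$. Consequently, $\le$ is antisymmetric on compact Lie subgroups.* ◊

*Proof.* The two groups have the same dimension, so $K$ is a union of components of $H$. They also have the same finite number of components. For the second claim, $(H)\le(K)\le(H)$ gives $gHg^{-1}\subseteq aKa^{-1}\subseteq H$ for suitable $g,a$, and the first claim forces equality. □

As in [Die19], a *stratification* of a Hausdorff space is a partition into locally closed subsets that are manifolds in the induced topology and satisfy the following frontier condition. If a piece $A$ meets the closure of another piece $A'$, then $A\subseteq\overline{A'}$ and $A'\cap\overline A=\emptyset$.

## B Two Counterexamples

### B.1 Completeness

Let $X$ be the real vector space of rational functions $a(z)=\sum a_nz^n$ whose poles all lie on $|z|=2$ and whose value at infinity is real. Give it the topology induced from $C^\infty(S^1,\mathbb C)$. The group $\mathrm U(1)$ acts smoothly by rotating $z$, and it preserves $\omega(a,b)=\operatorname{Im}\sum\bar a_nb_n$.

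For $|w|=\frac12$ and $c\in\mathbb C$, pairing $c/(1-\bar wz)$ with $b$ gives $\operatorname{Im}(\bar c\,b(w))$. Hence $\omega$ is non-degenerate. The momentum map is $J(a)=\frac12\sum n|a_n|^2$, and its zeros are the real constants. At each zero, translation gives a strong MGS normal form with $E=X$, and $\mathfrak g.m=0$ is symplectically closed. Yet the reduced space is $\mathbb R$, which is not symplectic. So part (iii) of the reduction theorem fails for general incomplete model spaces.

### B.2 Invariance of the splittings

We adapt the moving projection of [HWZ10]. Let $\Sigma$ be the tame space of real sequences for which all norms $\|a\|_k=\sum_{n\ge0}e^{kn}|a_n|$ are finite. Choose $\beta\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\beta(r-n)^2=1$ for all $r$. For $t>0$, put $u_t=(\beta(1/t-n))_{n\ge0}$ and $P_ta=\langle a,u_t\rangle u_t$. For $t\le0$, put $P_t=0$.

Only indices with $|n-1/t|<1$ contribute to $P_t$. Therefore
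$$\|\partial_t^{\,l}P_ta\|_k\le C_{lk}\,t^{-2l}e^{-1/t}\|a\|_{k+1}\qquad(0<t\le1).$$
Thus $\sigma(t,a)=(t,a-2P_ta)$ is a tame smooth involution of $Z=\mathbb R\times\Sigma$, with $\mathrm T_0\sigma=\mathrm{id}$. It moves the points $(t,\varepsilon u_t)$ with $t,\varepsilon>0$, and these accumulate at $0$.

Let $\mathbb Z_2$ act on $Z\times Z$ by exchanging the factors, and consider the equivariant map
$$f(x,y)=(y-\sigma(x),\,x-\sigma(y)).$$
The kernel of $\mathrm T_0f$ is the diagonal, and its image is the antidiagonal. Take the non-invariant complements $\mathrm{Coim}=\mathrm{Coker}=0\times Z$. Then $\tilde L_{(x,y)}(0,v)=(v,-v)$ for all $(x,y)$. So all hypotheses of [Die19, Theorem 3.1.11] hold at $0$, if invariance is not required.

In an equivariant normal form, all zeros near $0$ would lie in $\iota(U\cap\mathrm{Ker})$. They would then be fixed points, because $\mathbb Z_2$ acts trivially on $\mathrm{Ker}$. But $(x,\sigma(x))$ is a zero of $f$, and it is not fixed when $\sigma(x)\neq x$. Hence no equivariant normal form exists.

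**Remark B.2.1** If $L$ is Fredholm, as in elliptic problems, invariance can be dropped from Theorem 2.1.3 (b). Indeed, put $B_0=\tilde L_0^{-1}P$ and construct $B$ from it as in case (a). Then $L(B-B_0)L=0$, so $B-B_0$ has finite rank, say $B-B_0=ab$ with $b\colon Y\to\mathbb R^n$ and $a\colon\mathbb R^n\to X$.

The computation in case (b) shows that $A_x=\mathrm{id}+B_0(\mathrm T_xF-L)$ has a tame smooth family of inverses. We have $\mathrm T_x\psi=A_x+ac_x$, where $c_x=b(\mathrm T_xF-L)$ vanishes at $x=0$. Near $0$, this operator has the tame smooth inverse
$$A_x^{-1}-A_x^{-1}a\,(1+c_xA_x^{-1}a)^{-1}c_xA_x^{-1}.$$
So Theorem A.1.2 and Lemma 2.1.2 still apply. ◊

## Bibliography

[AMM81] J. M. Arms, J. E. Marsden, V. Moncrief. Symmetry and bifurcations of momentum mappings. *Comm. Math. Phys.* 78 (1981), 455–478.

[BMS83] M. Buchner, J. E. Marsden, S. Schecter. Applications of the blowing-up construction and algebraic geometry to bifurcation problems. *J. Differential Equations* 48 (1983), 404–433.

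[Die19] T. Diez. *Normal Form of Equivariant Maps and Singular Symplectic Reduction in Infinite Dimensions with Applications to Gauge Field Theory.* Dissertation, Universität Leipzig, 2019. arXiv:1909.00744.

[DR18] T. Diez, G. Rudolph. Slice theorem and orbit type stratification in infinite dimensions. arXiv:1812.04698.

[DR22] T. Diez, G. Rudolph. Normal form of equivariant maps in infinite dimensions. arXiv:2010.10165.

[DR24] T. Diez, G. Rudolph. Symplectic reduction in infinite dimensions. arXiv:2409.05829.

[Glö06] H. Glöckner. Implicit functions from topological vector spaces to Banach spaces. *Israel J. Math.* 155 (2006), 205–252.

[GS84] V. Guillemin, S. Sternberg. A normal form for the moment map. In *Differential Geometric Methods in Mathematical Physics*. Reidel, 1984.

[Ham82] R. S. Hamilton. The inverse function theorem of Nash and Moser. *Bull. Amer. Math. Soc.* 7 (1982), 65–222.

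[HWZ10] H. Hofer, K. Wysocki, E. Zehnder. Sc-smoothness, retractions and new models for smooth spaces. *Discrete Contin. Dyn. Syst.* 28 (2010), 665–788.

[Kur65] M. Kuranishi. New proof for the existence of locally complete families of complex structures. In *Proceedings of the Conference on Complex Analysis*. Springer, 1965.

[Mar72] J. E. Marsden. Darboux's theorem fails for weak symplectic forms. *Proc. Amer. Math. Soc.* 32 (1972), 590–592.

[Mar85] C.-M. Marle. Modèle d'action hamiltonienne d'un groupe de Lie sur une variété symplectique. *Rend. Sem. Mat. Univ. Politec. Torino* 43 (1985), 227–251.

[Mey73] K. R. Meyer. Symmetries and integrals in mechanics. In *Dynamical Systems*. Academic Press, 1973.

[MW74] J. E. Marsden, A. Weinstein. Reduction of symplectic manifolds with symmetry. *Rep. Math. Phys.* 5 (1974), 121–130.

[Nee06] K.-H. Neeb. Towards a Lie theory of locally convex groups. *Jpn. J. Math.* 1 (2006), 291–468.

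[SL91] R. Sjamaar, E. Lerman. Stratified symplectic spaces and reduction. *Ann. of Math.* 134 (1991), 375–422.
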